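# A short proof of the central limit theorem for the effective conductance, without logarithmic loss

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gloria and Nolen proved that the effective conductance of a discrete torus of side $L$ with i.i.d. elliptic conductances satisfies a central limit theorem, with error $O(L^{-d/2}\log^dL)$ in Kolmogorov distance. We give a short proof that assumes no result from quantitative homogenization. It gives the better rate $O(L^{-d/2})$.

## 1. Introduction

Let $d\ge2$ and $0<\lambda<1$. Write $(x,i)$ for the edge from $x$ to $x+\mathbf e_i$. The edges of $\mathbb Z^d$ carry i.i.d. conductances $a(e)\in[\lambda,1]$ of variance $s^2>0$. Their law is otherwise arbitrary. Put $\nabla u(x,i)=u(x+\mathbf e_i)-u(x)$, and let $\nabla^*$ be the adjoint of $\nabla$. Fix a unit vector $\xi$, and regard it as the edge function $\xi(x,i)=\xi_i$.

Give the torus $\mathbb T_L=(\mathbb Z/L\mathbb Z)^d$ the conductances $a(x,i)$ with $x\in[-L/2,L/2)^d$. Let $F_L=\xi+\nabla\phi_L$ solve $\nabla^*aF_L=0$ on $\mathbb T_L$, and set
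$$A_L=L^{-d}\sum_e a(e)F_L(e)^2,\qquad \sigma_L^2=L^d\operatorname{Var}A_L .$$
On $\mathbb Z^d$, the corrector field $F_\infty$ is the unique stationary, square-integrable edge field with mean $\xi$ such that $F_\infty-\xi$ is a gradient and $\nabla^*aF_\infty=0$. The homogenized conductance is $A_{\rm hom}=\sum_i\mathbb E[a(0,i)F_\infty(0,i)^2]$.

Let $\mathcal G$ be a standard normal variable and $d_K$ the Kolmogorov distance.

**Theorem.** There are $\sigma>0$ and $C=C(d,\lambda,s)$ such that, for all $L\ge1$,
$$d_K\Big(L^{d/2}\,\frac{A_L-A_{\rm hom}}{\sigma},\,\mathcal G\Big)\le CL^{-d/2}.\tag{1}$$
Moreover:

- **(a)** $|\mathbb EA_L-A_{\rm hom}|\le CL^{-d}$;
- **(b)** $|\sigma_L^2-\sigma^2|\le CL^{-d/2}$ and $\sigma_L^2\ge\lambda^4s^2/d$;
- **(c)** $d_K\big(L^{d/2}(A_L-\mathbb EA_L)/\sigma_L,\,\mathcal G\big)\le CL^{-d/2}$.

Estimates (1) and (c) also hold in the 1-Wasserstein distance.

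### Previous results

Asymptotic normality was proved in various settings by Nolen [N], Rossignol [R], and Biskup, Salvi and Wolff [BSW]. Gloria and Nolen [GN] proved (1), for $L\ge2$, with an extra factor $\log^dL$. The best earlier bounds that I know for this model are these.

| Estimate | Earlier bound | Source |
|---|---|---|
| (1) | $L^{-d/2}\log^dL$ | [GN, Theorem 1] |
| (a) | $L^{-d}\log^dL$ | Gloria, Neukamm and Otto [GNO, Proposition 3] |
| (b) | $L^{-d/2}\log^{d/2}L$ | Duerinckx, Gloria and Otto [DGO, Theorem 2] |
| (c) | $L^{-d/2}\log L$ | [GN, Proposition 1] |

For a class of continuum ensembles of Gaussian type in $d>2$, Clozeau, Josien, Otto and Xu [CJOX] proved the analogue of (a), using second-order correctors. They suggested that the logarithm in the i.i.d. bound is artificial.

### What is new

The proof in [GN] imports corrector moments, a spectral estimate and the bias estimate from [GNO]. It also imports annealed Green function bounds [MO] and a normal approximation theorem [LRP]. It then estimates higher moments of Richardson extrapolations of massive correctors. The later fluctuation theory of [DGO] relies on large-scale regularity.

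Here everything is derived from the three textbook facts in Section 2. There are no off-diagonal Green function bounds, extrapolations or large-scale regularity estimates. Three simplifications make this possible.

1. The spectral estimate of [GNO] follows from one application of the Efron–Stein inequality to a power of the resolvent (Section 4).
2. A Fejér polynomial turns that estimate into an exactly local approximation of $F_L$. This single $L^2$ approximation gives both (a) and the rate in (b) (Sections 5 and 6).
3. In Stein's method, an operator norm bound replaces the summation of a Green function. This works in Kolmogorov distance because $A_L$ is monotone in each conductance (Section 7).

As a by-product, the logarithm in (1), which was expected in [GN] to be optimal, disappears.

Several ideas are borrowed. Single-edge sensitivity estimates go back to [NS, GO], the use of entropy for moment bounds to [MO, BMN], and the spectral viewpoint to [GM, GNO]. Finite propagation speed is used for periodic cell problems in [AR], and its polynomial form for finite-range decompositions in [B]. The covariance formula is Chatterjee's [C1], and the monotonicity argument for Stein's equation is due to Shao and Zhang [SZ]. Operator norms of Hessians are used for Gaussian inputs in [C2, DO].

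## 2. Tools and deterministic estimates

The symbols $\lesssim$ and $O(\cdot)$ hide constants that depend only on $d$, $\lambda$, $s$ and any moment exponent in use. The norms $\|\cdot\|_p$ are unnormalized $\ell^p$ norms on the torus. We use the following facts.

**Product measures** [BLM, Chapters 3 and 4]. Let $Z$ be a bounded function of finitely many independent variables $\omega_b$, and let $Z^b$ be its value after resampling $\omega_b$. The Efron–Stein inequality is $\operatorname{Var}Z\le\frac12\sum_b\mathbb E(Z^b-Z)^2$.

Write $\operatorname{Ent}Y=\mathbb E[Y\log Y]-\mathbb EY\log\mathbb EY$. For continuous $Z\ge0$, tensorization of entropy gives
$$\operatorname{Ent}(Z^2)\le3\sum_b\mathbb E\big(\sup_{\omega_b}Z-Z\big)^2.\tag{2}$$
Indeed, for one variable and $m=\sup Z$,
$$\operatorname{Ent}(Z^2)\le\mathbb E\big[2Z^2\log(Z/m)-Z^2+m^2\big].$$
Since $\log x\le x-1$, the integrand is at most $(m-Z)^2(1+2Z/m)$.

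**Stein's equation** [CGS, Lemmas 2.3 and 2.4]. The equation $f'(w)-wf(w)=\varphi(w)-\mathbb E\varphi(\mathcal G)$ has an absolutely continuous solution with the following properties.

- If $\varphi=1_{(-\infty,z]}$, then $|f'|\le1$, $|wf(w)|\le1$, and $wf(w)$ is nondecreasing.
- If $\varphi$ is 1-Lipschitz, then $|f'|\le1$ and $f'$ is 2-Lipschitz.

**Mikhlin's theorem.** Let $m$ be a smooth $2\pi$-periodic symbol with $|\partial^\beta m(\theta)|\lesssim|\theta|^{-|\beta|}$ on $[-\pi,\pi]^d$ for $|\beta|\le d+2$. Then the Fourier multiplier $m$ is bounded on $\ell^4(\mathbb T_L)$, uniformly in $L$. This is the usual theorem [S, Chapter IV], transferred to $\mathbb Z^d$ [MSW, Proposition 2.1] and periodized.

### Notation

Work on $\mathbb T_L$, and write $F=F_L$ and $\mathcal E=L^dA_L$. The operator $H=\nabla^*a\nabla$ has spectrum in $[0,4d]$ and is invertible on mean-zero functions. For $T>0$ and $j\ge1$, put
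$$h=\nabla^*a\xi,\qquad K=\nabla H^{-1}\nabla^*,\qquad R=(1+TH)^{-1},\qquad K_j=T\nabla R^j\nabla^*.$$
Then $F=\xi-Ka\xi$, and $K_1\to K$ as $T\to\infty$.

Since $a^{1/2}Ka^{1/2}$ is an orthogonal projection, $0\le K_j\le K\le a^{-1}$ as quadratic forms. In particular, these symmetric matrices satisfy
$$\sum_bK(e,b)^2\le\lambda^{-2},\qquad\sum_bK_j(e,b)^2\le\lambda^{-2}.\tag{3}$$

The next lemma combines the classical arguments of Meyers and Nash. It contains all the regularity theory that we need.

**Lemma 1.** Let $g_m(b)=\|R^m\nabla^*1_b\|_2$. There are $p>2$ and $\alpha>0$, depending only on $d$ and $\lambda$, such that for all $a$, $L$ and $T$,
$$\|K\|_{p\to p}\lesssim1,\qquad \|g_m\|_\infty\lesssim T^{-\frac12-\alpha}\quad(m\ge1),\qquad\|g_m\|_p\lesssim L^{\frac dp}\,T^{-\frac12-\frac d4}\quad(m>d).$$

*Proof.* Let $\mathsf Du=(u,\sqrt T\,\nabla u)$ and $\hat a=\operatorname{diag}(1,a)$, so that $1+TH=\mathsf D^*\hat a\mathsf D$. The orthogonal projection $\Pi=\mathsf D(\mathsf D^*\mathsf D)^{-1}\mathsf D^*$ has symbol $zz^*/|z|^2$, where
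$$z=(T^{-1/2},e^{i\theta_1}-1,\dots,e^{i\theta_d}-1).$$
Since $|z|\gtrsim|\theta|$, Mikhlin's theorem applies uniformly in $T$. By interpolation with $\|\Pi\|_{2\to2}=1$, we can fix $p>2$ so close to $2$ that
$$(1-\lambda)\|\Pi\|_{p\to p}\le1-\tfrac\lambda2\qquad\text{and}\qquad\alpha:=\tfrac d4\big(1-\tfrac2p\big)<\tfrac12 .$$
The matrix $\Gamma=\mathsf DR\mathsf D^*$ satisfies $\Gamma=\Pi+\Pi(1-\hat a)\Gamma$, so $\|\Gamma\|_{p\to p}\lesssim1$. Two of its blocks are $K_1$ and $\sqrt T\,\nabla R$. The first gives the bound on $K$ as $T\to\infty$. The second gives
$$\|\nabla u\|_p\lesssim t^{-1/2}\|(1+tH)u\|_p\qquad\text{for all }u\text{ and }t>0.\tag{4}$$

Let $P_t$ be $e^{-tH}$ composed with the projection onto mean-zero functions. The function $u=P_t1_x$ has mean zero and $\|u\|_1\le2$. Splitting its Fourier series at $|\theta|=r$ gives $\|u\|_2^2\lesssim r^d+r^{-2}\|\nabla u\|_2^2$ for every $r>0$. Optimizing in $r$ shows that $y=\|u\|_2^2$ satisfies $-\dot y\gtrsim y^{1+2/d}$. Hence $\|P_t1_x\|_2\lesssim t^{-d/4}$.

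The symmetric matrix $B=(1+tH)P_t=[(1+tH)P_{t/2}]P_{t/2}$ therefore satisfies
$$\|B\|_{2\to2}\le1,\qquad\|B\|_{2\to\infty}=\max_x\|B1_x\|_2\lesssim t^{-d/4}.$$
Let $\zeta_t(b)=\|P_t\nabla^*1_b\|_2$, the norm of row $b$ of $\nabla P_t$. By (4), $\|\nabla P_tf\|_p\lesssim t^{-1/2}\|Bf\|_p$. We use this in two ways.

- If $\|f\|_2=1$, then $\|Bf\|_p\le\|Bf\|_2^{2/p}\|Bf\|_\infty^{1-2/p}\lesssim t^{-\alpha}$. Thus $\|\zeta_t\|_\infty\lesssim t^{-1/2-\alpha}$.
- If $f$ is a standard Gaussian vector, taking $p$-th moments gives $\|\zeta_t\|_p^p\lesssim t^{-p/2}\sum_x\|B1_x\|_2^p$. Thus $\|\zeta_t\|_p\lesssim L^{d/p}t^{-1/2-d/4}$.

Insert these bounds into
$$g_m\le\frac1{(m-1)!}\int_0^\infty r^{m-1}e^{-r}\zeta_{rT}\,dr,$$
with $m=1$ and $m=d+1$ respectively. Both integrals converge, and $g_m$ is nonincreasing in $m$. ∎

### Changing one conductance

Set $v_j=R^jh$ for $j\ge0$, and define
$$X_1=\xi-T\nabla v_1=\xi-K_1a\xi,\qquad X_j=-T\nabla v_j=-K_ja\xi\quad(j\ge2).$$
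Then $\|X_j\|_2^2\lesssim L^d$, and $X_1\to F$ as $T\to\infty$.

**Lemma 2.** Suppose that $a'=a+\delta1_b$ also takes values in $[\lambda,1]$, and use primes for objects built from $a'$. Then $1+\delta K(b,b)\in[\lambda,\lambda^{-1}]$. With $\tau=\delta/(1+\delta K(b,b))$, we have
$$F'(e)-F(e)=-\tau F(b)K(e,b),\qquad K'(e,e)-K(e,e)=-\tau K(e,b)^2,\tag{5}$$
$$F'(b)=\frac{F(b)}{1+\delta K(b,b)},\qquad\mathcal E'-\mathcal E=\delta F(b)F'(b),\tag{6}$$
$$v_j'-v_j=\delta\sum_{i=1}^jX_i'(b)\,R^{j+1-i}\nabla^*1_b\qquad(j\ge1).\tag{7}$$

*Proof.* Since $0\le K(b,b)\le1/a(b)$, the number $1+\delta K(b,b)$ lies between $1$ and $a'(b)/a(b)$.

Subtracting the defining equations gives $F'-F=-K(a'-a)F'$ and $K'-K=-K(a'-a)K'$. Solving first in row $b$ gives (5) and the formula for $F'(b)$. As $F'-F$ is a gradient,
$$\mathcal E'-\mathcal E=\langle F,a'F'\rangle-\langle F',aF\rangle=\delta F(b)F'(b).$$
Finally, (7) follows by induction from $v_0'-v_0=\delta\,\xi(b)\nabla^*1_b$ and
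$$(1+TH)(v_j'-v_j)=v_{j-1}'-v_{j-1}-\delta\,T\nabla v_j'(b)\,\nabla^*1_b.\qquad∎$$

## 3. Moments

From now on $k=2d$, and $q<\infty$ is defined by $1/p+1/q=1/2$, with $p$ as in Lemma 1.

**Lemma 3.** Every moment of $F(e),X_1(e),\dots,X_k(e)$ is bounded uniformly in $e$, $L$ and $T$.

*Proof.* Let $Y=\sum_{j=1}^k|X_j|$ and $\kappa(e,b)=\sum_{j=1}^k|K_j(e,b)|$. Applying $T\nabla$ to (7) gives
$$|Y'(e)-Y(e)|\le\kappa(e,b)Y'(b).$$
Exchanging $a$ and $a'$ and taking $e=b$ shows that $Y'(b)\lesssim Y(b)$. Hence, for $r\ge1$,
$$|Y'(e)^r-Y(e)^r|^2\lesssim\kappa(e,b)^2\big(Y(e)^{2r}+Y(b)^{2r}\big).$$
By (3), the row and column sums of $\kappa(e,b)^2$ are bounded. So (2) gives
$$\sum_e\operatorname{Ent}\big(Y(e)^{2r}\big)\lesssim\sum_e\mathbb EY(e)^{2r}.$$

Choose $e$ to maximize $\mathbb EY(e)^{2r}$, and put $Z=Y(e)^{2r}/\mathbb EY(e)^{2r}$. The $L^d$ translates of $e$ contribute equally to the left side, so $\mathbb E[Z\log Z]\lesssim1$. Jensen's inequality for the probability measure $Z\,d\mathbb P$ gives
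$$\mathbb EZ^{1/r}\ge\exp\big(-(1-\tfrac1r)\,\mathbb E[Z\log Z]\big)\gtrsim1.$$
This says that $\mathbb EY(e)^{2r}\lesssim(\mathbb EY(e)^2)^r$. The right side is bounded, by stationarity and $\|Y\|_2^2\lesssim L^d$. For $F$, let $T\to\infty$. ∎

## 4. The spectral estimate

Define a measure $\rho$ on $(0,4d]$ by
$$\int\psi\,d\rho=L^{-d}\,\mathbb E\langle h,\psi(H)h\rangle .$$
Its total mass is at most $4d$. Put $\gamma=d/2+1$. We give a new proof of the following estimate from [GNO].

**Proposition 4.** Uniformly in $L$ and $\nu>0$, we have $\rho((0,\nu])\lesssim\nu^\gamma$.

*Proof.* Let $M=\sup_{\nu>0}\nu^{-\gamma}\rho((0,\nu])$. This is finite, because the nonzero eigenvalues of $H$ are $\gtrsim L^{-2}$. For nonincreasing $\psi\ge0$, the layer-cake formula gives
$$\int\psi\,d\rho\le\gamma M\int_0^\infty\psi(\nu)\,\nu^{d/2}\,d\nu.\tag{8}$$

The field $v_k$ is stationary and sums to zero, so $\mathbb Ev_k(x)=0$. Apply Efron–Stein to each $v_k(x)$, sum over $x$, and use (7):
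$$L^d\rho((0,1/T])\lesssim\mathbb E\|v_k\|_2^2\lesssim\sum_{j=1}^k\sum_b\mathbb E\big[X_j'(b)^2\,g_{k+1-j}(b)^2\big].\tag{9}$$
Here the prime refers to resampling $a(b)$, so $X_j'(b)$ has the same law as $X_j(b)$. Since $k=2d$, in each term one of the two factors contains more than $d$ resolvents.

If $j\le d$, then $k+1-j>d$. By Hölder's inequality and Lemmas 1 and 3, the sum over $b$ is
$$\lesssim L^{2d/q}\,L^{2d/p}\,T^{-\gamma}=L^dT^{-\gamma}.$$

If $j>d$, then ellipticity and (8) give
$$L^{-d}\,\mathbb E\|X_j\|_2^2\lesssim\int\frac{T^2\nu}{(1+T\nu)^{2j}}\,d\rho\le\int\frac{T}{(1+T\nu)^{2j-1}}\,d\rho\lesssim MT^{1-\gamma}.$$
By the uniform bound on $g_m$, the sum over $b$ is then $\lesssim L^dMT^{-\gamma-2\alpha}$.

Thus (9) becomes
$$T^\gamma\rho((0,1/T])\le C+CT^{-2\alpha}M .$$
Choose $T_0$ with $CT_0^{-2\alpha}\le\frac12$. For $T\ge T_0$ the left side is at most $C+M/2$. For $T\le T_0$ it is at most $4d\,T_0^\gamma$. Taking the supremum over $T$ gives $M\lesssim1$. ∎

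## 5. Local approximation and proof of (a)

**Proposition 5.** Estimate (a) holds, and $\mathbb E|F_L(0,i)-F_\infty(0,i)|^2\lesssim L^{-d}$ for each $i$.

*Proof.* For $n\ge1$, define
$$r_n(\nu)=\Big(\frac{\sin n\theta}{n\sin\theta}\Big)^{2d},\qquad\nu=4d\sin^2\theta .$$
This is a polynomial in $\nu$ of degree $d(n-1)$. It satisfies $r_n(0)=1$ and
$$0\le r_n(\nu)\le\min\{1,\,4d/(n^2\nu)\}^d\qquad\text{on }(0,4d].$$
So $Q_n(\nu)=(1-r_n(\nu))/\nu$ is also a polynomial. Set
$$F^{(n)}=\xi-\nabla Q_n(H)h,\qquad A^{(n)}=\sum_i\mathbb E\big[a(0,i)F^{(n)}(0,i)^2\big].$$

These formulas also make sense on $\mathbb Z^d$. On the edges at the origin, $F^{(n)}$ involves only conductances inside $[-dn,dn]^d$. Its values there are therefore the same random variables on $\mathbb Z^d$ and on every torus of side $L\ge4dn$.

On such a torus, $F^{(n)}-F_L=\nabla H^{-1}r_n(H)h$. This is a gradient, so it is orthogonal to $aF_L$. By stationarity, (8) and Proposition 4,
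$$\lambda\sum_i\mathbb E\big|F^{(n)}(0,i)-F_L(0,i)\big|^2\le A^{(n)}-\mathbb EA_L=\int\frac{r_n(\nu)^2}{\nu}\,d\rho\lesssim n^{-d}.\tag{10}$$

Comparing two values of $n$ on one large torus shows that the fields $F^{(n)}$ on $\mathbb Z^d$ are Cauchy in $L^2(\mathbb P)$ at each edge. Their limit is stationary, has mean $\xi$, and differs from $\xi$ by a gradient, since each $F^{(n)}$ has these properties. Also $\nabla^*aF^{(n)}=r_n(H)h$, whose mean square at the origin is $\int r_n^2\,d\rho\lesssim n^{-d}$. So the limit is $F_\infty$, and $A^{(n)}\to A_{\rm hom}$.

By (10), it follows that $F_L(0,i)\to F_\infty(0,i)$ in $L^2(\mathbb P)$ and $\mathbb EA_L\to A_{\rm hom}$. Letting $L\to\infty$ in (10) now gives
$$\mathbb E|F^{(n)}(0,i)-F_\infty(0,i)|^2+|A^{(n)}-A_{\rm hom}|\lesssim n^{-d}.$$
Combine this with (10) for $n=\lfloor L/(4d)\rfloor$. The cases $L<4d$ are trivial. ∎

## 6. The variance and proof of (b)

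Let $\bar a$ be an independent copy of $a$, and let the $U(e)$ be further independent variables, uniform on $(0,1)$. Put
$$\omega_e=(a(e),\bar a(e),U(e)),\qquad\eta_e=\bar a(e)-a(e).$$
For $t\in[0,1]$, let $a^t(e)=\bar a(e)$ if $U(e)\le t$, and $a^t(e)=a(e)$ otherwise.

For an environment $c$, let $c^{e\to u}$ be $c$ with its value at $e$ replaced by $u$. For a bounded function $f$ of the torus conductances, define
$$\Delta_ef(c)=f(c^{e\to\bar a(e)})-f(c^{e\to a(e)}).$$
This does not depend on $c(e)$. Chatterjee's covariance formula reads
$$\operatorname{Cov}(g(a),f(a))=\frac12\sum_e\int_0^1\mathbb E\big[\Delta_eg(a)\,\Delta_ef(a^t)\big]\,dt.\tag{11}$$
To prove it, differentiate the polynomial $t\mapsto\mathbb E[g(a)f(a^t)]$. Its derivative is $\sum_e\mathbb E[g(a)\Delta_ef(a^t)]$. Swapping $a(e)$ and $\bar a(e)$ turns $g(a)$ into $g(a)+\Delta_eg(a)$ and reverses the sign of $\Delta_ef(a^t)$. So the term for $e$ equals $-\frac12\mathbb E[\Delta_eg(a)\Delta_ef(a^t)]$. Integrating over $t$ gives (11).

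By (6), with the environment shown as an argument,
$$\Delta_e\mathcal E(c)=\eta_e\,F(e;c^{e\to a(e)})\,F(e;c^{e\to\bar a(e)}),\tag{12}$$
and therefore
$$\Delta_e\mathcal E(c)=\frac{\eta_e\,F(e;c)^2}{\big(1+(a(e)-c(e))K(e,e;c)\big)\big(1+(\bar a(e)-c(e))K(e,e;c)\big)}.\tag{13}$$
Both factors in the denominator lie in $[\lambda,\lambda^{-1}]$.

**Convergence.** By (11) and stationarity,
$$\sigma_L^2=\frac12\sum_{i=1}^d\int_0^1\mathbb E\big[\Delta_{(0,i)}\mathcal E(a)\,\Delta_{(0,i)}\mathcal E(a^t)\big]\,dt .$$
By (12), the product inside the expectation is $\eta_{(0,i)}^2$ times four factors $F_L(0,i)$. Each factor is evaluated in an environment with the same law as $a$.

Define $\sigma^2$ by replacing $F_L$ with $F_\infty$ in these four factors. Lemma 3 extends to $F_\infty$ by Fatou's lemma. Replace the factors one at a time, using Proposition 5 and Hölder's inequality with exponents $(2,6,6,6)$. This gives $|\sigma_L^2-\sigma^2|\lesssim L^{-d/2}$.

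**Positivity.** Let $c$ be $a^t$ with its value at $e$ replaced by a fresh independent sample. Then $c$ has the law of $a$ and is independent of $\eta_e$. Since $\Delta_e\mathcal E(a^t)=\Delta_e\mathcal E(c)$, formula (13) gives
$$\mathbb E[\eta_e\,\Delta_e\mathcal E(a^t)]\ge2\lambda^2s^2\,\mathbb EF(e)^2.$$
Also $\|F\|_2^2=L^d+\|\nabla\phi_L\|_2^2\ge L^d$. Hence (11) gives
$$\operatorname{Cov}\Big(\sum_ea(e),\,\mathcal E\Big)\ge\lambda^2s^2L^d.$$
The variance of $\sum_ea(e)$ is $ds^2L^d$, so Cauchy–Schwarz gives $\sigma_L^2\ge\lambda^4s^2/d$. This proves (b), and shows that $\sigma>0$. ∎

## 7. Normal approximation

**Lemma 6.** Take either $\epsilon_e=1$ for all $e$, or $\epsilon_e=\operatorname{sgn}\eta_e$ for all $e$. Then, uniformly in $t\in[0,1]$, the variable
$$Z=\sum_e\epsilon_e\,\Delta_e\mathcal E(a)\,\Delta_e\mathcal E(a^t)$$
satisfies $\operatorname{Var}Z\lesssim L^d$.

*Proof.* Use tildes for objects built from $a^t$. By (13),
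$$Z=\sum_e\beta_e\,F(e)^2\tilde F(e)^2,$$
where $\beta_e$ is $\epsilon_e\eta_e^2$ divided by four factors in $[\lambda,\lambda^{-1}]$. Each factor has the form $1+uK(e,e)$ or $1+u\tilde K(e,e)$, where $u\in[-1,1]$ depends only on $\omega_e$. In this proof, put
$$Y=|F|+|\tilde F|,\qquad\kappa(e,b)=|K(e,b)|+|\tilde K(e,b)|+1_{e=b}.$$

Resample $\omega_b$, and denote the new values by primes. This changes $a$ and $a^t$ only at $b$. By (5), we have $|\beta_e'-\beta_e|\lesssim\kappa(e,b)^2$ and
$$F'(e)-F(e)=-\tau F(b)K(e,b),\qquad\tilde F'(e)-\tilde F(e)=-\tilde\tau\tilde F(b)\tilde K(e,b).$$
The numbers $\tau$ and $\tilde\tau$ are bounded and do not depend on $e$.

Expand $F'(e)^2\tilde F'(e)^2$, and keep the terms linear in these increments. With $w=2\beta F\tilde F^2$ and $\tilde w=2\beta F^2\tilde F$, we get
$$Z'-Z=-\tau F(b)\,(Kw)(b)-\tilde\tau\tilde F(b)\,(\tilde K\tilde w)(b)+O\Big(\sum_e\kappa(e,b)^2\big(Y(e)^4+Y(b)^4\big)\Big).$$

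Now square and sum over $b$. By (3) and Cauchy–Schwarz, the remainder contributes $O(\|Y\|_8^8)$. For the first term, Hölder's inequality, Lemma 1 and Young's inequality give
$$\sum_bF(b)^2(Kw)(b)^2\le\|F\|_q^2\,\|Kw\|_p^2\lesssim\|Y\|_q^2\,\|Y^3\|_p^2\le\|Y\|_q^q+\|Y\|_{3p}^{3p}.$$
The second term is bounded in the same way. By Lemma 3, all these bounds have expectation $O(L^d)$. Efron–Stein concludes the proof. ∎

**Proof of (c).** Let $W=(\mathcal E-\mathbb E\mathcal E)/(L^{d/2}\sigma_L)$, which has mean $0$ and variance $1$. Put
$$D_e=\Delta_eW(a),\qquad V_e=\int_0^1\Delta_eW(a^t)\,dt,$$
$$S=\frac12\sum_eV_eD_e,\qquad S^*=\frac12\sum_e|V_e|D_e .$$
Swapping $a(e)$ and $\bar a(e)$ shows that
$$(W,D_e,V_e)\quad\text{and}\quad(W+D_e,-D_e,-V_e)\quad\text{have the same law.}\tag{14}$$
Thus $\mathbb ES^*=0$, while $\mathbb ES=1$ by (11).

By (13), $|V_e|=(\operatorname{sgn}\eta_e)V_e$. So each of $S$ and $S^*$ is an average over $t$ of variables $Z/(2L^d\sigma_L^2)$, with $Z$ as in Lemma 6. That lemma and (b) give
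$$\mathbb E|S-1|+\mathbb E|S^*|\lesssim L^{-d/2}.\tag{15}$$

Let $f$ solve Stein's equation for $\varphi$. By (11),
$$\mathbb E[Wf(W)]=\frac12\sum_e\mathbb E\big[V_e\big(f(W+D_e)-f(W)\big)\big].$$
With $I_e=\int_0^{D_e}\big(f'(W+u)-f'(W)\big)\,du$, this gives
$$\mathbb E\varphi(W)-\mathbb E\varphi(\mathcal G)=\mathbb E[f'(W)(1-S)]-\frac12\sum_e\mathbb E[V_eI_e].\tag{16}$$

Take $\varphi=1_{(-\infty,z]}$. The function $\chi(w)=wf(w)+1_{w>z}$ is a sum of two nondecreasing functions, and $|\chi|\le2$. Stein's equation gives $|f'(w)-f'(w')|\le|\chi(w)-\chi(w')|$. Hence
$$|I_e|\le D_e\big(\chi(W+D_e)-\chi(W)\big).$$
Using (14), we obtain
$$\frac12\sum_e\mathbb E|V_eI_e|\le-\sum_e\mathbb E\big[|V_e|D_e\,\chi(W)\big]\le4\,\mathbb E|S^*|.$$
Now (15) and (16) prove (c).

If $\varphi$ is 1-Lipschitz, use $|I_e|\le D_e^2$ instead. By (12) and Lemma 3, $\sum_e\mathbb E[|V_e|D_e^2]\lesssim L^{-d/2}$. This proves the Wasserstein version of (c). ∎

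**Proof of (1).** We have
$$L^{d/2}\,\frac{A_L-A_{\rm hom}}\sigma=rW+u,\qquad r=\frac{\sigma_L}\sigma,\quad u=L^{d/2}\,\frac{\mathbb EA_L-A_{\rm hom}}\sigma .$$
By (a) and (b), $|r-1|+|u|\lesssim L^{-d/2}$. Since $d_K(r\mathcal G+u,\mathcal G)\lesssim|r-1|+|u|$, estimate (c) gives
$$d_K(rW+u,\mathcal G)\le d_K(W,\mathcal G)+d_K(r\mathcal G+u,\mathcal G)\lesssim L^{-d/2}.$$
For the Wasserstein distance, use $\mathbb E|rW+u-W|\le|r-1|+|u|$. ∎
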